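\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{A short proof for the perturbation threshold of degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Im, Wang and Zhang proved that if $G$ has $n$ vertices and at least $\eps n^2$ edges, and $H$ is an $n$-vertex $d$-degenerate graph with $d\ge2$ and maximum degree at most $\Delta$, then with high probability $G\cup G(n,n^{-1/d-\eta})$ contains $H$, for some $\eta=\eta(\eps,d,\Delta)>0$.
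We give a short, self-contained proof, which cuts a single spanning forest of $H$ into pieces of bounded size.
It yields $\eta=\eps/(10\Delta d^2)$, and the linear dependence on $\eps$ is best possible.
The same argument proves their theorem on regular graphs and answers their question on planar graphs.
\end{abstract}

\section{Introduction}

Let $G(n,p)$ be the random graph obtained from $K_n$ by keeping each edge with probability $p$, independently of the others.
An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.
By a theorem of Bollob\'as and Thomason~\cite{BT}, each nontrivial increasing property has a \emph{threshold}, an order of magnitude of $p$ at which the property turns from unlikely to likely.

For the containment of a spanning graph $H$, a key parameter is the \emph{$1$-density}
\[
m_1(H):=\max\Big\{\frac{e_J}{v_J-1}: J\subseteq H,\ v_J\ge2\Big\},
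\]
where $v_J$ and $e_J$ count the vertices and edges of $J$.
When $H$ has bounded degree, the work of Frankston, Kahn, Narayanan and Park~\cite{FKNP} shows that the threshold is $O(n^{-1/m_1(H)}\log n)$.

\subsection{Randomly perturbed graphs}

A \emph{randomly perturbed graph} has the form $G\cup G(n,p)$, where $G$ is a fixed dense graph on the same vertices.
The model goes back to Bohman, Frieze and Martin~\cite{BFM}.
If $G$ has linear minimum degree, it lowers the required value of $p$ by a power of $\log n$ for Hamilton cycles~\cite{BFM}, bounded degree spanning trees~\cite{KKS} and clique factors~\cite{BTW}.
For the square and higher powers of a Hamilton cycle, B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP} found that it saves a power of $n$.

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors.
For $d\ge2$, spanning $d$-degenerate graphs of bounded degree have threshold $O(n^{-1/d})$ in $G(n,p)$~\cite{CHL,Riordan}.
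Han, Im, Wang and Zhang~\cite[Theorem~1.1]{HIWZ} showed that any dense $G$ improves this bound by a power of $n$.
Our purpose is to give a simpler proof of their theorem, which also supplies an explicit exponent.

\begin{theorem}\label{thm:deg}
Fix $\eps>0$ and integers $d\ge2$ and $\Delta\ge1$, and put $\eta=\eps/(10\Delta d^2)$.
Let $G$ and $H$ be $n$-vertex graphs such that $e_G\ge\eps n^2$, $\Delta(H)\le\Delta$ and $H$ is $d$-degenerate.
Then w.h.p.\ $H$ embeds in $G\cup G(n,n^{-1/d-\eta})$.
\end{theorem}

The method also proves their second theorem~\cite[Theorem~1.2]{HIWZ}, with an exponent that does not depend on the parameter $\gamma$.
Here $\partial(X)$ is the set of edges of $H$ between $X$ and its complement.

\begin{theorem}\label{thm:reg}
Fix $0<\eps,\gamma\le1/2$ and an integer $d\ge3$, and put $\eta=\eps/(4d^4)$.
Let $G$ and $H$ be $n$-vertex graphs such that $e_G\ge\eps n^2$, $H$ is $d$-regular, and $|\partial(X)|\ge d+1$ whenever $X\subseteq V(H)$ and $2\le|X|\le\gamma n$.
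Then w.h.p.\ $H$ embeds in $G\cup G(n,n^{-2/d-\eta})$.
\end{theorem}

Problem~5.1 of~\cite{HIWZ} asks whether $p=n^{-1/3-\eta}$ suffices for planar graphs of bounded degree.
Our proof uses so little about degeneracy that it gives a positive answer.

\begin{corollary}\label{cor:planar}
Theorem~\ref{thm:deg} remains true if $d$-degeneracy is replaced by the condition $m_1(H)<d$.
In particular, it holds with $d=3$ for planar graphs $H$.
\end{corollary}

All three results come from the next theorem.
Given a spanning forest $T$ of $H$ and a subgraph $J\subseteq H$, write $J\cap T$ for the forest with vertex set $V(J)$ and edge set $E(J)\cap E(T)$.
We call $J$ \emph{$(T,M)$-broken} if $v_J\ge2$ and each component of $J\cap T$ has at most $M$ vertices.
In that case $J\cap T$ has at least $v_J/M$ components.

\begin{theorem}\label{thm:forest}
Fix real numbers $\eps>0$ and $d>\delta>0$ and an integer $\Delta\ge1$, and put $M=5\Delta/\eps$.
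Let $G$ and $H$ be $n$-vertex graphs with $e_G\ge\eps n^2$ and $\Delta(H)\le\Delta$.
Suppose that $H$ has a spanning forest $T$ such that
\[
e_J\le(d-\delta)(v_J-1)\qquad\text{for every $(T,M)$-broken subgraph $J$ of $H$.}
\]
Then w.h.p.\ $H$ embeds in $G\cup G(n,n^{-1/d-\delta/d^2})$.
\end{theorem}

The overall plan is that of~\cite{HIWZ}: delete a small part of $H$ so that the $1$-density drops, place this part in $G$, and find the rest in $G(n,p)$ by spreadness.
The simplification lies in the deletion and its analysis, which make up most of the original proof.
There one takes a random set meeting most large out-balls of an acyclic orientation, repairs it, turns it into an independent set by an iterative process, and deletes stars around it.
The density is then bounded by a case analysis on the order of a subgraph and a double count over out-balls.
The resulting $\eta$ is exponentially small in $1/\eps$.

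None of these steps is needed here.
A $d$-degenerate graph is the union of a forest and a $(d-1)$-degenerate graph, and we simply cut the forest into small trees.
The density bound, for subgraphs of all orders at once, is then the sum of two immediate inequalities, \eqref{eq:one} and~\eqref{eq:two}.

Section~\ref{sec:pre} fixes notation and recalls the spread lemma, with a proof.
Theorem~\ref{thm:forest} is proved in Section~\ref{sec:forest}.
In Section~\ref{sec:app} we deduce Theorems~\ref{thm:deg} and~\ref{thm:reg} and Corollary~\ref{cor:planar}, and we also recover the technical theorem of~\cite{HIWZ}.
Section~\ref{sec:rem} discusses sharpness.

\section{Notation and Preliminaries}\label{sec:pre}

\subsection{Basic notation}

A \emph{spanning forest} of $H$ is any acyclic subgraph with vertex set $V(H)$; isolated vertices count as components.
For $F\subseteq E(H)$, the graph $H-F$ has vertex set $V(H)$ and edge set $E(H)\setminus F$.
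An \emph{embedding} is an injective map of vertices that sends edges to edges.
Logarithms are to base $\ee$.
Throughout, $n$ is large in terms of the fixed constants.
We may assume $\eps\le1/2$, since otherwise no $n$-vertex graph has $\eps n^2$ edges.

\subsection{Spreadness}

Let $V$ be a finite set, and let $V_p$ be the random subset that keeps each element independently with probability $p$.
A family of subsets of $V$ is \emph{increasing} if it is closed under taking supersets.

\begin{definition}[Spread]
A random set $A\subseteq V$ is \emph{$q$-spread} if $\PP[S\subseteq A]\le q^{|S|}$ for all $S\subseteq V$.
\end{definition}

We use the following form of the spread lemma of Frankston, Kahn, Narayanan and Park.

\begin{proposition}\label{prop:spread}
Let $\cF$ be an increasing family of subsets of $V$, and let $A$ be a $q$-spread random member of $\cF$.
Then for every $p\in(0,1)$ and every integer $k\ge1$,
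\[
\PP[V_p\notin\cF]\le(\ee kq/p)^k\,\EE|A|.
\]
\end{proposition}

The original form~\cite[Theorem~1.6]{FKNP}, which~\cite{HIWZ} quotes without proof, would serve equally well, so a reader who accepts it may go straight to Section~\ref{sec:forest}.
We include a proof so that Theorem~\ref{thm:deg} rests on no outside result.
It is the resampling argument of Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}, with Jensen's inequality in place of their truncated second moment; compare also Tao's entropy argument~\cite{Tao}.

\begin{proof}
Put $\rho=p/k$ and $\theta=\ee q/\rho$, and let $W$ be a copy of $V_\rho$ independent of $A$.
We first construct a random set $A'$ with
\begin{equation}\label{eq:shrink}
A'\subseteq A,\qquad A'\cup W\in\cF,\qquad \EE|A'|\le\theta\,\EE|A|.
\end{equation}
Let $\mu$ be the law of $A$, let $Y=A\cup W$, and set $Z(y)=\sum_{b\subseteq y}\mu(b)\rho^{-|b|}$ for $y\subseteq V$.
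As $\PP[b\cup W=y]=\rho^{-|b|}\PP[W=y]$ for $b\subseteq y$, we have $\PP[Y=y]=Z(y)\PP[W=y]$.
Hence $Z(Y)>0$ and $\EE[1/Z(Y)]\le1$, so $\EE\log Z(Y)\ge0$ by Jensen's inequality.

Given $A$ and $W$, let $B$ equal each $b\subseteq Y$ with probability $\mu(b)\rho^{-|b|}/Z(Y)$, and put $A'=A\cap B$.
Then $A'\cup W\supseteq B\in\cF$.
Using $\PP[b\subseteq Y\mid A]=\rho^{|b\setminus A|}$ and then grouping the sets $b$ according to $S=A\cap b$, we obtain
\[
\EE\big[Z(Y)\,\ee^{|A'|}\bigm|A\big]
=\sum_{b\subseteq V}\mu(b)(\ee/\rho)^{|A\cap b|}
\le\sum_{S\subseteq A}q^{|S|}(\ee/\rho)^{|S|}=(1+\theta)^{|A|}.
\]
Jensen's inequality now gives $\EE\log Z(Y)+\EE|A'|\le\theta\,\EE|A|$, and \eqref{eq:shrink} follows.

We claim that, for all $\cF$ and $A$ as in the statement, a union of $j$ independent copies of $V_\rho$ lies outside $\cF$ with probability at most $\theta^j\,\EE|A|$.
This holds for $j=0$, because $\emptyset\notin\cF$ forces $|A|\ge1$.
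For $j\ge1$, let $W$ be the first copy and condition on it.
Since $A'\subseteq A$ and $A$ is independent of $W$, the set $A'$ is then a $q$-spread member of the increasing family $\{S:S\cup W\in\cF\}$.
By induction the conditional probability of failure is at most $\theta^{j-1}\EE[\,|A'|\mid W]$, and averaging over $W$ proves the claim.
Finally, a union of $k$ copies of $V_\rho$ is distributed as $V_{p'}$ for some $p'\le p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:forest}}\label{sec:forest}

There are two steps.

\smallskip\noindent
\textbf{Step 1.} Removing a small set $F$ of edges cuts $T$ into trees of bounded order (Lemma~\ref{lem:cut}).

\smallskip\noindent
\textbf{Step 2.} The graph $G$ can supply any small forest $F$, so only $m_1(H-F)$ matters (Lemma~\ref{lem:embed}).

\smallskip
The first lemma is folklore.

\begin{lemma}\label{lem:cut}
Let $k,\Delta\ge1$ be integers and let $T$ be an $n$-vertex forest with $\Delta(T)\le\Delta$.
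There is a set $F$ of at most $n/k$ edges of $T$ such that each component of $T-F$ has at most $\Delta k$ vertices.
\end{lemma}

\begin{proof}
If some component has more than $\Delta k$ vertices, root it, and take a deepest vertex $x$ with at least $k$ descendants, counting $x$ itself.
Then $x$ has at most $1+\Delta(k-1)\le\Delta k$ descendants, so it is not the root.
Delete the edge from $x$ to its parent, and repeat.
Each deletion splits off at least $k$ vertices that are never touched again, so there are at most $n/k$ deletions.
\end{proof}

The second lemma extends \cite[Lemma~3.2]{HIWZ} from stars to forests, by the same kind of random greedy embedding.
The passage from vertices to edges in its proof is the standard one; see \cite[Section~7]{FKNP}, \cite{PSSS} and \cite[Proposition~1.17]{KMP}.

\begin{lemma}\label{lem:embed}
Fix $\eps,m>0$, $\Delta\ge1$ and $0<a<1/m$.
Let $G$ and $H$ be $n$-vertex graphs with $e_G\ge\eps n^2$ and $\Delta(H)\le\Delta$.
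Suppose that $F\subseteq E(H)$ contains no cycle, $|F|\le\eps n/4$ and $m_1(H-F)\le m$.
Then w.h.p.\ $H$ embeds in $G\cup G(n,n^{-a})$.
\end{lemma}

\begin{proof}
Repeatedly deleting vertices of degree less than $\eps n$ from $G$ removes fewer than $\eps n^2$ edges, so it leaves a nonempty subgraph $G'$ of minimum degree at least $\eps n$.
Let $X$ be the set of endpoints of the edges of $F$, so that $|X|\le\eps n/2$, and order $X$ so that each vertex has at most one earlier $F$-neighbor.

We define a random bijection $\varphi:V(H)\to V(G)$ that maps $F$ into $E(G)$.
Send each $x\in X$ in turn to a uniformly random unused vertex of $G'$, required to be adjacent to the image of the earlier $F$-neighbor of $x$ if there is one.
There are always at least $\eps n/2$ choices.
Then map the other $N\ge3n/4$ vertices to the unused vertices of $G$ by a uniformly random bijection.

Put $C=2/\eps\ge4$, and note that $N!/(N-t)!\ge(N!)^{t/N}\ge(N/\ee)^t\ge(n/C)^t$ for $0\le t\le N$.
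So the probability that $\varphi$ takes prescribed values on $s$ given vertices of $X$ and $t$ given vertices outside $X$ is at most
\begin{equation}\label{eq:vertex}
\Big(\frac Cn\Big)^{s}\,\frac{(N-t)!}{N!}\le\Big(\frac Cn\Big)^{s+t}.
\end{equation}

We claim that the random edge set $A=\varphi(E(H)\setminus F)$ is $q$-spread for $q=(C^2\Delta/n)^{1/m}$.
Let $S$ be a nonempty set of pairs with $\PP[S\subseteq A]>0$.
View $S$ as a graph with $u$ vertices, none isolated, and $c$ components; thus $u\le2(u-c)$.
Whenever $S\subseteq A$, the map $\varphi^{-1}$ restricts to an embedding of $S$ in $H-F$.
In particular $|S|\le m(u-c)$, by applying $m_1(H-F)\le m$ to each component.
There are at most $n^c\Delta^{u-c}$ embeddings of $S$ in $H-F$, as one sees by following a spanning tree of each component.
By \eqref{eq:vertex},
\[
\PP[S\subseteq A]\le n^c\Delta^{u-c}(C/n)^u\le(C^2\Delta/n)^{u-c}\le q^{|S|},
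\]
as claimed.

The set $A$ always belongs to the increasing family of edge sets $R$ such that $H$ embeds in $G\cup R$.
Apply Proposition~\ref{prop:spread} with $p=n^{-a}$ and a fixed integer $k\ge2/(1/m-a)$.
The probability that $H$ does not embed in $G\cup G(n,p)$ is at most $(\ee kq/p)^k\Delta n=O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Lemma~\ref{lem:cut} with $k=\lceil4/\eps\rceil\le5/\eps$ gives a set $F\subseteq E(T)$ with $|F|\le\eps n/4$ such that all components of $T-F$ have at most $M$ vertices.
Every subgraph of $H-F$ on at least two vertices is then $(T,M)$-broken, so $m_1(H-F)\le d-\delta$.
Since $1/d+\delta/d^2<1/(d-\delta)$, Lemma~\ref{lem:embed} applies.
\end{proof}

\section{Proofs of Theorems~\ref{thm:deg} and~\ref{thm:reg} and the corollaries}\label{sec:app}

\subsection{Proofs of Theorems~\ref{thm:deg} and~\ref{thm:reg}}

In each case we choose a forest $T$ and count the edges of a broken subgraph.

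\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Order $V(H)$ so that each vertex has at most $d$ earlier neighbors.
Form $T$ by joining each vertex that has an earlier neighbor to exactly one of them.
Then $T$ is a spanning forest, and each vertex has at most $d-1$ earlier neighbors in $H-E(T)$.

Put $M=5\Delta/\eps$, and let $J$ be a $(T,M)$-broken subgraph with $u$ vertices.
The first vertex of $J$ has no earlier neighbor in $J$, and the second has at most $1\le d-1$.
Hence
\begin{equation}\label{eq:one}
e_J\le d(u-1)-1.
\end{equation}
The forest $J\cap T$ has at least $u/M$ components, and so at most $u-u/M$ edges, while $J$ has at most $(d-1)(u-1)$ edges outside $T$.
Hence
\begin{equation}\label{eq:two}
e_J\le d(u-1)+1-u/M.
\end{equation}
Adding the two bounds gives $e_J\le d(u-1)-u/(2M)$.
So Theorem~\ref{thm:forest} applies with $\delta=1/(2M)$, and $\delta/d^2=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
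Let $T$ consist of a spanning tree of each component of $H$.
Put $M=5d/\eps$, let $J$ be a $(T,M)$-broken subgraph with $u$ vertices, and write $s=d(u-1)-2e_J$.

By the condition on $\partial(X)$, each tree of $T$ has more than $\gamma n\ge M$ vertices.
So each component of $J\cap T$ is a proper subtree of one of them, and therefore contains an endpoint of an edge of $T$ that is missing from $J$.
Thus at least $u/M$ vertices of $J$ have degree less than $d$ in $J$, which gives $s\ge u/M-d$.

We also have $s\ge1$.
For $u>\gamma n$ this follows from the last bound, and for $u\le\gamma n$ it follows from $2e_J\le du-|\partial(V(J))|\le du-d-1$.
Consequently $(d+1)s\ge s+d\ge u/M$, and so $e_J\le(d/2-\delta)(u-1)$ for $\delta=1/(2(d+1)M)$.
Apply Theorem~\ref{thm:forest} with $d/2$ in place of $d$, noting that $4\delta/d^2=2\eps/(5d^3(d+1))\ge\eta$.
\end{proof}

\subsection{Proofs of the corollaries}

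We use the theorem of Nash-Williams~\cite{NW}: for an integer $d\ge1$, the edges of a graph $H$ can be partitioned into $d$ forests if and only if $m_1(H)\le d$.

\begin{proof}[Proof of Corollary~\ref{cor:planar}]
Partition $H$ into $d$ spanning forests and let $T$ be one of them.
In the proof of Theorem~\ref{thm:deg}, inequality \eqref{eq:one} now holds because $m_1(H)<d$, and \eqref{eq:two} holds because each of the other $d-1$ forests contains at most $u-1$ edges of $J$.
The rest is unchanged.
A planar graph on $u\ge3$ vertices has at most $3u-6$ edges, so $m_1(H)<3$ for planar $H$.
\end{proof}

Although it is no longer needed for the results above, the technical theorem \cite[Theorem~1.5]{HIWZ} also follows from Theorem~\ref{thm:forest}.
We state it with explicit constants.
In an oriented graph, let $B_r(v)$ be the set of vertices at directed distance at most $r$ from $v$.

\begin{corollary}
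Fix real numbers $d>1$ and $\eps>0$ and an integer $\Delta\ge1$, and put $L=\lceil5\Delta/\eps\rceil$.
Fix also an integer $K>2(\Delta+1)^L$ and $0<\delta\le1/K$.
Let $G$ and $H$ be $n$-vertex graphs with $e_G\ge\eps n^2$ and $\Delta(H)\le\Delta$.
Suppose that $H$ has an acyclic orientation for which each $J\subseteq H$ with $u\ge2$ vertices has the following properties.
\begin{itemize}
\item[(1)] If $u>K/2$, then either $e_J\le(d-\delta)(u-1)$, or $J$ contains all edges of $H[B_{K+1}(v)]$ for some $v\in V(J)$ with $|B_K(v)|\ge K/2$.
\item[(2)] If $u\le K/2$, then $e_J\le d(u-1)-1/2$.
\end{itemize}
Then w.h.p.\ $H$ embeds in $G\cup G(n,n^{-1/d-\delta/d^2})$.
\end{corollary}

\begin{proof}
At each vertex other than a sink, select the first arc of a longest directed path starting there.
The selected arcs form a spanning forest $T$, since every cycle of $H$ has a vertex at which both of its arcs point outwards.
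Following them from any vertex $v$ traces a longest directed path from $v$.
If $|B_K(v)|\ge K/2>(\Delta+1)^L$, then this path has length at least $L$, so $H[B_{K+1}(v)]$ contains a path of $T$ on $L+1$ vertices.

Hence the second alternative in (1) never holds for a $(T,5\Delta/\eps)$-broken subgraph $J$.
In case (2) we have $\delta(u-1)\le1/2$.
So every broken $J$ satisfies $e_J\le(d-\delta)(u-1)$, and Theorem~\ref{thm:forest} applies.
\end{proof}

\section{Concluding Remarks}\label{sec:rem}

Han, Im, Wang and Zhang also ask how large $\eta$ can be in Theorem~\ref{thm:deg}.
For fixed $d$ and $\Delta\ge2d$, the answer is $\Theta(\eps)$ as $\eps\to0$.
The upper bound comes from the bipartite construction of Bennett, Dudek and Frieze, as described in~\cite[Section~1.3]{BMPP}.
Let $\eps\le1/8$, let $G$ be complete bipartite with one part of size $\lceil2\eps n\rceil$, and let $H$ be the $d$-th power of a path on $n$ vertices.
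A copy of $H$ has at most $2d\lceil2\eps n\rceil$ edges in $G$, so it needs at least $(1-4\eps)dn-O(1)$ random edges.
For $p\le n^{-1/((1-4\eps)d)}$ the expected number of copies is therefore at most $n!\,n^{-n+O(1)}=o(1)$.
As $1/(1-4\eps)\le1+8\eps$, Theorem~\ref{thm:deg} fails with $\eta=8\eps/d$.
We have not determined the best dependence of $\eta$ on $d$ and $\Delta$.

The strict inequality in Corollary~\ref{cor:planar} is necessary.
A disjoint union of copies of $K_{2d}$ has $1$-density exactly $d$, and for small $\eps$ it requires $p=\Omega(n^{-1/d})$ with the same graph $G$; see~\cite{BTW}.

\end{document}
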